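\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ov}{\overline}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title[Cross-diffusion with independent advections]{A short proof of global existence for cross-diffusion systems with independent advections in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

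\begin{abstract}
Two species on the real line are driven by a common power-law pressure and by two unrelated, possibly nonlocal, advection fields. Skrzeczkowski proved that the vanishing viscosity approximation of this system converges along a subsequence to a weak solution, for every pressure exponent $\alpha>0$. We give a short proof of his theorem, including all its strong convergence statements. The main observation is that the total flux is uncorrelated with both the mass fraction and its mixing entropy. This suffices to cancel the pressure from the compensated compactness identity, and what remains is Tartar's identity for the Burgers equation with one entropy. The proof uses neither Young measures nor defect measures, and it treats all $\alpha$ at once. The $L^\infty$ bound comes from a maximum principle for the mass of an interval.
\end{abstract}

\maketitle

\section{Introduction}

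Models in which several populations respond to one common pressure go back to \cite{BT,GP}. They are hard to analyse because diffusion acts on the total density and leaves the composition of the mixture free to oscillate. This paper concerns the system
\begin{equation}\label{eq:system}
\begin{split}
\pt u&=\px(u\,\px p(s))+\px(u\,\px\mathcal V^1[u,v]),\\
\pt v&=\px(v\,\px p(s))+\px(v\,\px\mathcal V^2[u,v]),
\end{split}
\end{equation}
for nonnegative densities $u,v$ on $\Omega_T=(0,T)\times\R$, where $s=u+v$ and $T>0$ is arbitrary. The pressure is given by
\[
p'(s)=s^{\alpha-2},\qquad \alpha\in(0,\infty),
\]
and each species has its own potential
\[
\mathcal V^i[u,v]=V^i+K^{i,1}*u+K^{i,2}*v,\qquad i=1,2.
\]
Solutions are sought as limits, for $\eps\to0$, of solutions to
\begin{equation}\label{eq:viscous}
\begin{split}
\pt u_\eps&=\px(u_\eps\,\px p(s_\eps))+\px(u_\eps\,\px\mathcal V^1[u_\eps,v_\eps])+\eps\,\px^2u_\eps,\\
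\pt v_\eps&=\px(v_\eps\,\px p(s_\eps))+\px(v_\eps\,\px\mathcal V^2[u_\eps,v_\eps])+\eps\,\px^2v_\eps,
\end{split}
\end{equation}
with $s_\eps=u_\eps+v_\eps$. The obstacle is that the a priori estimates give only weak convergence of each factor in $u_\eps\,\px p(s_\eps)=\frac1\alpha\frac{u_\eps}{s_\eps}\,\px s_\eps^\alpha$. The following existence results allow $\mathcal V^1\ne\mathcal V^2$.
\begin{itemize}
\item Segregated solutions in one dimension are constructed in \cite{KM}, under an ordering condition on the drifts, and in \cite{SS} without it.
\item The papers \cite{MP1,ES,MP2} treat $\alpha\le1$ in one dimension by propagating a $BV$ bound on the composition.
\item Skrzeczkowski \cite{Skr} covers all $\alpha>0$ with no structural condition on the data; this is Theorem~\ref{thm:main} below. He computes the defect measure of $\px s_\eps^\alpha$ and deduces, from an equality case of the Cauchy--Schwarz inequality, that the joint Young measure of $u_\eps/s_\eps$ and $\px s_\eps^\alpha$ lies on a line. A refined Div-Curl Lemma then reduces the line to a point.
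\item Makida and Murakawa \cite{MM} work on the torus of any dimension $N$, with $\alpha\ge1-1/N$. They use the entropies $s\sin(ku/s)$ and $s\cos(ku/s)$ away from vacuum, a regularized Helmholtz projection and a differential inequality in $k$.
\item Parker \cite{Par} considers $C^{2,1}$ external potentials on a bounded interval. He shows that $u/s$ solves a scalar conservation law in mass coordinates, and obtains existence and $BV$ regularity from an Ole\u{\i}nik-type estimate combined with parabolic regularity theory.
\end{itemize}
Weak solutions are in general not unique \cite{CJSY,EP}, so the convergence of \eqref{eq:viscous} is a stronger statement than existence.

Our aim is an elementary proof of the complete theorem of \cite{Skr}. We keep the three balance laws used there, for the two masses and for the entropy $u\log u+v\log v$. Three laws can be paired in three ways, and \cite{Skr} uses two of the pairings. Once the third is added, the pressure cancels algebraically. We then have no need to describe the oscillations of $\px s_\eps^\alpha$, to construct further entropies, or to prove any regularity. The a priori estimates are also shortened: a maximum principle replaces the Alikakos iteration and the case distinctions in $\alpha$.

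Several ingredients are borrowed. Pairing the total density with entropies, in order to decorrelate the total flux from the composition, appears in the work of Elbar \cite{Elb} on unequal mobilities. He uses a family of entropies with dense span; our point is that the cancellation needs only one. The flux $c(1-c)$ that emerges is the one in Parker's conservation law. The last step is the one-entropy form of Tartar's argument \cite{Tar}, see \cite[Section~2]{TRB}, with a quartic inequality as in \cite{Gol}. The two-point maximum principle is Kruzhkov's method for gradient bounds, see \cite{AC}, applied here to the primitive of $s$. The energy argument for $\px s_\eps^\alpha$ is standard \cite{PX,Skr}.

The hypotheses and the notion of solution are those of \cite{Skr}. Every quotient with denominator $s$ or $s_\eps$ is set to $0$ where the denominator vanishes.

\begin{Ass}\label{ass}
The data satisfy:
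\begin{itemize}
\item $\px V^i,\ \px K^{i,j}\in W^{1,\infty}(\R)$ for $i,j\in\{1,2\}$;
\item $u^0,v^0\ge0$, and $s^0=u^0+v^0$ obeys $s^0\in L^\infty(\R)$, $(1+|x|)\,s^0\in L^1(\R)$.
\end{itemize}
\end{Ass}

\begin{Def}\label{def}
Nonnegative functions $u,v\in L^\infty(0,T;L^1(\R))$ form a weak solution of \eqref{eq:system} with data $u^0,v^0$ if $\px s^\alpha\in L^2(\Omega_T)$, if
\[
\int_{\Omega_T}u\,\pt\varphi+\int_\R u^0\,\varphi(0,\cdot)
=\int_{\Omega_T}\Big(\frac1\alpha\,\frac us\,\px s^\alpha+u\,\px\mathcal V^1[u,v]\Big)\px\varphi
\]
for all $\varphi\in C_c^\infty([0,T)\times\R)$, and if the corresponding identity holds for $v$, $v^0$, $\mathcal V^2$.
\end{Def}

Weak solutions of \eqref{eq:viscous} are defined likewise, with $\eps\,\px u_\eps$ and $\eps\,\px v_\eps$ added to the fluxes.

\begin{thm}[Skrzeczkowski \cite{Skr}]\label{thm:main}
Let $\alpha>0$ and let Assumption~\ref{ass} hold. There are weak solutions $(u_\eps,v_\eps)$, $\eps\in(0,1)$, of \eqref{eq:viscous} with data $u^0,v^0$ such that every sequence $\eps\to0$ has a subsequence along which
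\begin{itemize}
\item $u_\eps\weak u$ and $v_\eps\weak v$ in $L^\gamma(\Omega_T)$ for $1\le\gamma\le\infty$ (weakly$^*$ if $\gamma=\infty$);
\item $s_\eps\to s=u+v$ a.e.\ and in $L^\gamma(\Omega_T)$ for $1\le\gamma<\infty$;
\item $\px s_\eps^\alpha\to\px s^\alpha$ in $L^2(\Omega_T)$;
\item $u_\eps\to u$ and $v_\eps\to v$ a.e.\ on $\mathcal S$ and in $L^\gamma(\mathcal S)$ for $1\le\gamma<\infty$, where
\[
\mathcal S=\{s=0\}\cup\{\px\mathcal V^1[u,v]\ne\px\mathcal V^2[u,v]\}.
\]
\end{itemize}
The limit is a weak solution of \eqref{eq:system}. It satisfies $u,v\in L^\infty(0,T;L^\gamma(\R))$ for $1\le\gamma\le\infty$, $\px s^{\alpha/2}\in L^2(\Omega_T)$ and $|x|\,s\in L^\infty(0,T;L^1(\R))$.
\end{thm}

\begin{rem}
In \cite{Skr} the solvability of \eqref{eq:viscous} is taken for granted. We include a construction, which is the only reason for the parameter $\delta$ in Section~\ref{sec:apriori} and for Appendix~\ref{app}. The limit $\eps\to0$ uses nothing but the bounds of Proposition~\ref{prop:est}, so the theorem holds for every family of viscous solutions with those bounds.
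\end{rem}

{\bf Notation.} We put $P(s)=s^\alpha/\alpha$, $\jx=\sqrt{1+x^2}$ and
\begin{gather*}
a_\eps=\px\mathcal V^1[u_\eps,v_\eps],\qquad b_\eps=\px\mathcal V^2[u_\eps,v_\eps],\qquad w_\eps=a_\eps-b_\eps,\\
c_\eps=\frac{u_\eps}{s_\eps},\qquad r_\eps=\px P(s_\eps),\qquad E_\eps=u_\eps\log u_\eps+v_\eps\log v_\eps .
\end{gather*}
The functions $a,b,w,r$ are formed from $(u,v)$ in the same way. The weak limit of a sequence $y_\eps$ is written $\ov y$. The subscript ``loc'' refers to bounded subsets of $\Omega_T$. Constants $C$ depend only on $\alpha$, $T$ and the data. Subsequences are not relabelled.

{\bf Structure of the paper.} Section~\ref{sec:sketch} introduces the three fluxes and explains the cancellation. Section~\ref{sec:est} contains the estimates and their direct consequences. Section~\ref{sec:cc} derives three identities between weak limits, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from them. Appendix~\ref{app} solves the regularized problem.

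\section{Sketch of the proof}\label{sec:sketch}

System \eqref{eq:viscous} is equivalent to
\begin{equation}\label{eq:laws}
\pt u_\eps=\px F_\eps,\qquad \pt s_\eps=\px J_\eps,
\end{equation}
and $\pt E_\eps-\px Q_\eps$ will be bounded in the space of measures. Here
\begin{equation}\label{eq:fluxes}
\begin{split}
F_\eps&=c_\eps r_\eps+u_\eps a_\eps+\eps\,\px u_\eps,\\
J_\eps&=r_\eps+u_\eps a_\eps+v_\eps b_\eps+\eps\,\px s_\eps,\\
Q_\eps&=\frac{E_\eps+s_\eps}{s_\eps}\,r_\eps+a_\eps u_\eps\log u_\eps+b_\eps v_\eps\log v_\eps+\eps\,\px E_\eps .
\end{split}
\end{equation}
The sequences $s_\eps,a_\eps,b_\eps$ converge strongly. We eliminate $r_\eps$ in favour of the total flux $J_\eps$, using three continuous functions on $[0,1]$:
\begin{equation}\label{eq:fhq}
\begin{gathered}
f(c)=c(1-c),\qquad h(c)=c\log c+(1-c)\log(1-c),\\
q(c)=c\log c-c\,h(c)-c.
\end{gathered}
\end{equation}
Where $s>0$, and up to errors that tend to zero strongly, we shall find
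\begin{equation}\label{eq:normal}
\begin{aligned}
u_\eps&\simeq s\,c_\eps,& F_\eps&\simeq c_\eps J_\eps+sw\,f(c_\eps),\\
E_\eps&\simeq s\,h(c_\eps)+s\log s,\quad& Q_\eps&\simeq\big(h(c_\eps)+1+\log s\big)J_\eps+sw\,q(c_\eps)-sb .
\end{aligned}
\end{equation}

Write $[y,z]=\ov{yz}-\ov y\,\ov z$ for the covariance of two sequences. Pairing the law for $s_\eps$ with each of the other two gives $[c,J]=[h(c),J]=0$. These two relations are exactly what is needed to remove $J_\eps$ from the third pairing, $[E,F]=[u,Q]$, which becomes
\[
sw\,\big([h(c),f(c)]-[c,q(c)]\big)=0.
\]
Since $q'=f'h'$, this is Tartar's identity for the concave flux $f$ and the convex entropy $h$. It forces $c_\eps$ to converge strongly where $sw\ne0$. The advective term $s_\eps b_\eps+u_\eps w_\eps$ in the equation for $s_\eps$ therefore converges strongly everywhere. The energy identity transfers this convergence to $r_\eps$, and we can pass to the limit in $c_\eps r_\eps$.

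\section{A priori estimates and first convergences}\label{sec:est}

\subsection{A priori estimates}\label{sec:apriori}

\begin{proposition}\label{prop:est}
For each $\eps\in(0,1)$, system \eqref{eq:viscous} has a nonnegative weak solution with data $u^0,v^0$ such that, uniformly in $\eps$:
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $s_\eps$ is bounded in $L^\infty(\Omega_T)$ and $\jx s_\eps$ is bounded in $L^\infty(0,T;L^1(\R))$;
\item\label{E2} $\px s_\eps^{\alpha/2}$, $r_\eps$, $F_\eps$, $J_\eps$, $Q_\eps$ are bounded in $L^2(\Omega_T)$;
\item\label{E3} $\sqrt\eps\,\px u_\eps$, $\sqrt\eps\,\px v_\eps$, $\sqrt\eps\,\px E_\eps$ are bounded in $L^2(\Omega_T)$;
\item\label{E4} $\pt E_\eps-\px Q_\eps$ is a measure on $\Omega_T$ with bounded total variation.
\end{enumerate}
\end{proposition}

We compute with smooth solutions of a regularized problem. For $\delta\in(0,1)$, replace $p$ in \eqref{eq:viscous} by $p_\delta(s)=p(s+\delta)$. Replace $\px V^i$, $\px K^{i,j}$ by functions in $C_c^\infty(\R)$ that stay bounded in $W^{1,\infty}(\R)$ and converge to them pointwise as $\delta\to0$. Replace $u^0,v^0$ by positive Schwartz functions that converge to them in $L^1(\R)$, with bounded masses, suprema and first moments. The next lemma is routine parabolic theory and is proved in Appendix~\ref{app}.

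\begin{lem}\label{lem:smooth}
The regularized problem has a smooth positive solution on $[0,T]\times\R$ that is a Schwartz function of $x$, uniformly in $t$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:est}]
In Steps 1--3, $(u,v)$ is such a solution and we omit the indices $\eps,\delta$. The fluxes $F,J,Q$ are as in \eqref{eq:fluxes}, with $r=s\,\px p_\delta(s)$. Mass is conserved, so there are $M,L>0$ independent of $\eps,\delta$ with
\[
\int_\R s\diff x\le M,\qquad |a|,\ |b|,\ |\px a|,\ |\px b|\le L.
\]

\underline{Step 1. The $L^\infty$ bound.} Fix $\Lambda\ge1$, independent of $\eps,\delta$, such that $s(0,\cdot)\le\Lambda$ and $\Lambda^\alpha>9LM$. Let
\[
\omega(z)=2\Lambda z-\frac{\Lambda^2z^2}{2M}\qquad\text{for }0\le z\le\ell:=\frac M\Lambda .
\]
Then $\Lambda\le\omega'\le2\Lambda$. Hence $\omega(z)\ge\Lambda z$ and
\begin{equation}\label{eq:barrier}
p_\delta'(\omega')\,\omega''=-(\omega'+\delta)^{\alpha-2}\,\frac{\Lambda^2}{M}\le-\frac{\Lambda^\alpha}{(3\Lambda)^2}\,\frac{\Lambda^2}{M}<-L .
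\end{equation}
We claim that
\[
Z(t,x,y):=\int_x^ys(t,z)\diff z-\omega(y-x)\le0\qquad\text{whenever }0\le y-x\le\ell .
\]
This holds for $y-x\in\{0,\ell\}$. It also holds for $t=0$ and for large $|x|$, because there $s\le\Lambda$. If the claim fails, $Z$ thus attains a positive maximum at a point with $t>0$ and $0<y-x<\ell$. The first and second order conditions in $x$ and in $y$ read
\[
s(t,x)=s(t,y)=\omega',\qquad \px s(t,y)\le\omega'',\qquad-\px s(t,x)\le\omega'',
\]
with $\omega',\omega''$ evaluated at $y-x$. Together with \eqref{eq:barrier} they give
\[
0\le\pt Z=J(t,y)-J(t,x)\le2\big(\omega'p_\delta'(\omega')+\eps\big)\,\omega''+2L\omega'<0,
\]
a contradiction. Dividing $Z\le0$ by $y-x$ and letting $y\downarrow x$, we get $s\le2\Lambda$.

\smallskip
\underline{Step 2. The moment.} We have $r=\px P_\delta(s)$, where $P_\delta(s)=\int_0^s\sigma p_\delta'(\sigma)\diff\sigma\le P(3\Lambda)$. Since $|\jx'|\le1$ and $\int_\R|\jx''|\diff x=2$,
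\[
\frac{\diff}{\diff t}\int_\R\jx s\diff x=\int_\R\big(P_\delta(s)+\eps s\big)\jx''\diff x-\int_\R(ua+vb)\jx'\diff x\le C .
\]
This proves \ref{E1}. By Young's inequality, $|u\log u|\le Cu^{2/3}\le C(\jx u+\jx^{-2})$. So $u\log u$, and likewise $v\log v$, is bounded in $L^1(\R)\cap L^\infty(\R)$ uniformly in $t$.

\smallskip
\underline{Step 3. The entropy.} Multiply the two equations by $1+\log u$ and $1+\log v$, and add:
\begin{equation}\label{eq:entropy}
\pt E-\px Q=u\,\px a+v\,\px b-\frac4{\alpha^2}\big|\px(s+\delta)^{\alpha/2}\big|^2-\eps\,\frac{|\px u|^2}{u}-\eps\,\frac{|\px v|^2}{v}.
\end{equation}
The flux $Q$ vanishes as $|x|\to\infty$; for the term $\eps\,\px E$, use $|\px u|^2\le2u\,\|\px^2u\|_{L^\infty}$. Integrating \eqref{eq:entropy} and using Step 2, we bound its last three terms in $L^1(\Omega_T)$. This gives \ref{E4}. It also gives \ref{E3}, since $\sqrt u$ and $\sqrt u\,(1+\log u)$ are bounded, and likewise for $v$.

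The pressure terms of $F,J,Q$ have the form
\begin{equation}\label{eq:Y}
Y\,\px p_\delta(s)=\frac2\alpha\,\Big(Y\,(s+\delta)^{\frac\alpha2-1}\Big)\,\px(s+\delta)^{\alpha/2},\qquad Y\in\{u,\ s,\ E+s\}.
\end{equation}
As $|Y|\le s\,(2+|\log s|)$, the factor in large parentheses is a continuous function of $(u,v,\delta)\in[0,\infty)^3$, equal to $0$ at the origin. It is therefore bounded, and \ref{E2} follows with $(s+\delta)^{\alpha/2}$ in place of $s^{\alpha/2}$.

\smallskip
\underline{Step 4. The limit $\delta\to0$.} For fixed $\eps$, the functions $u,v$ are bounded in $L^2(0,T;H^1(\R))$ and their time derivatives in $L^2(0,T;H^{-1}(\R))$. By the Aubin--Lions lemma and \ref{E1}, a subsequence converges to some $(u_\eps,v_\eps)$ a.e., and in $L^1(\R)$ for a.e.\ $t$. Then $a\to a_\eps$ and $b\to b_\eps$ a.e. In \eqref{eq:Y}, the factor in parentheses converges boundedly a.e.\ and the derivative converges weakly in $L^2(\Omega_T)$. The weak limit of the product is $(Y_\eps/s_\eps)\,r_\eps$, because $r_\eps=\frac2\alpha s_\eps^{\alpha/2}\px s_\eps^{\alpha/2}$. Thus $F,J,Q$ converge weakly to the fluxes \eqref{eq:fluxes}. The weak form of \eqref{eq:laws} passes to the limit, and so do \ref{E1}--\ref{E4} by lower semicontinuity.
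\end{proof}

\subsection{Basic compactness}

Define the potentials
\[
U_\eps(t)=\int_0^tF_\eps\diff\tau,\qquad S_\eps(t)=\int_0^tJ_\eps\diff\tau .
\]
By \eqref{eq:laws}, $u_\eps=u^0+\px U_\eps$ and $s_\eps=s^0+\px S_\eps$. We use these formulas to define $u_\eps(t)$ and $s_\eps(t)$ for every $t\in[0,T]$. By continuity in the sense of distributions, the bounds \ref{E1} then hold for every $t$.

\begin{proposition}\label{prop:conv}
Every sequence $\eps\to0$ has a subsequence along which:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $U_\eps\to U$ and $S_\eps\to S$ locally uniformly on $[0,T]\times\R$;
\item\label{C2} for $1\le\gamma\le\infty$, $u_\eps\weak u$ and $v_\eps\weak v$ in $L^\gamma(\R)$ at every $t\in[0,T]$, and in $L^\gamma(\Omega_T)$ (weakly$^*$ if $\gamma=\infty$); the sum $s=u+v$ obeys the bounds \ref{E1};
\item\label{C3} $a_\eps\to a$ and $b_\eps\to b$ pointwise and boundedly;
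\item\label{C4} $s_\eps\to s$ a.e.\ and in $L^\gamma(\Omega_T)$ for $1\le\gamma<\infty$;
\item\label{C5} $\px s_\eps^{\alpha/2}\weak\px s^{\alpha/2}$ and $r_\eps\weak r$ in $L^2(\Omega_T)$, and $r=0$ a.e.\ on $\{s=0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The potentials vanish at $t=0$, are uniformly Lipschitz in $x$ by \ref{E1}, and are bounded in $C^{1/2}([0,T];L^2(\R))$ by \ref{E2}. The inequality $\|g\|_{L^\infty}^3\le3\|g'\|_{L^\infty}\|g\|_{L^2}^2$, applied to time increments, shows that they are bounded and equicontinuous. The Arzel\`a--Ascoli theorem gives \ref{C1}.

It follows that $u_\eps(t)$ and $v_\eps(t)$ converge in the sense of distributions for every $t$. They are bounded and have uniformly small tails by \ref{E1}, so they converge against every function in $L^1(\R)+L^\infty(\R)$. This gives \ref{C3} and, with dominated convergence in $t$, also \ref{C2}.

For $0\le\chi\in C_c^\infty(\R)$, an integration by parts in $x$ yields
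\begin{multline*}
\int_{\Omega_T}\chi\,(s_\eps-s)\big(P(s_\eps)-P(s)\big)\\
=-\int_{\Omega_T}(S_\eps-S)\big(\chi r_\eps+\chi'P(s_\eps)\big)-\int_{\Omega_T}\chi\,(s_\eps-s)P(s)\longrightarrow0 .
\end{multline*}
Since $P$ is strictly increasing, $s_\eps\to s$ a.e.\ along a subsequence, and \ref{E1} upgrades this to \ref{C4}. Finally, \ref{C5} follows from \ref{C4}, \ref{E2} and $r=\frac2\alpha s^{\alpha/2}\px s^{\alpha/2}$.
\end{proof}

\section{Covariances and compensated compactness}\label{sec:cc}

\subsection{Covariances}

The sequences $s_\eps$, $u_\eps$, $E_\eps$, $c_\eps$, $f(c_\eps)$, $h(c_\eps)$, $q(c_\eps)$ are bounded in $L^\infty(\Omega_T)$, and the fluxes $F_\eps,J_\eps,Q_\eps$ are bounded in $L^2(\Omega_T)$. We extract a further subsequence so that every product of at most three of these sequences, containing at most one flux, converges weakly in $L^2_\loc$. The covariance
\[
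[y,z]=\ov{yz}-\ov y\,\ov z
\]
is the weak limit of $y_\eps(z_\eps-\ov z)$. It is symmetric and bilinear, and bounded factors independent of $\eps$ can be taken out of it. If both sequences are bounded in $L^2(A)$ and one converges strongly there, then $[y,z]=0$ a.e.\ on $A$.

\subsection{Three identities}

The next result is a case of the Div-Curl Lemma \cite{Mur,Tar}. Because the potentials converge locally uniformly, one integration by parts proves it.

\begin{proposition}\label{prop:cov}
Almost everywhere in $\Omega_T$,
\begin{equation}\label{eq:cov}
[u,J]=0,\qquad[E,J]=0,\qquad[E,F]=[u,Q].
\end{equation}
\end{proposition}

\begin{proof}
Let $(\eta_\eps,\Psi_\eps)$ be $(u_\eps,F_\eps)$ or $(E_\eps,Q_\eps)$. In both cases the measures $\mu_\eps=\pt\eta_\eps-\px\Psi_\eps$ have bounded total variation. Let $W_\eps$ be $S_\eps-S$ or $U_\eps-U$, and let $\varphi\in C_c^\infty(\Omega_T)$. The function $\varphi W_\eps$ is continuous, compactly supported and in $H^1(\Omega_T)$, so by mollification it may be used to test $\mu_\eps$. By \ref{C1},
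\[
\int_{\Omega_T}\varphi\,\big(\eta_\eps\,\pt W_\eps-\Psi_\eps\,\px W_\eps\big)
=-\int_{\Omega_T}\varphi W_\eps\diff\mu_\eps-\int_{\Omega_T}W_\eps\big(\eta_\eps\,\pt\varphi-\Psi_\eps\,\px\varphi\big)\longrightarrow0 .
\]
The pair $(\pt W_\eps,\px W_\eps)$ equals $(J_\eps-\ov J,s_\eps-s)$ or $(F_\eps-\ov F,u_\eps-u)$. Hence $[\eta,J]=[s,\Psi]$ and $[\eta,F]=[u,\Psi]$. Finally, $[s,\Psi]=0$ by \ref{C4}.
\end{proof}

The first and third identities in \eqref{eq:cov} are equivalent to the two used in \cite{Skr}. The second is the additional pairing.

\section{Compactness of the species and the proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Strong convergence where the advections differ}

\begin{proposition}\label{prop:strong}
Along a subsequence, $u_\eps\to u$ a.e.\ on $\mathcal S=\{s=0\}\cup\{w\ne0\}$.
\end{proposition}

We use one inequality for the functions \eqref{eq:fhq}.

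\begin{lem}\label{lem:quartic}
For all $y,z\in[0,1]$,
\[
\big(h(y)-h(z)\big)\big(f(y)-f(z)\big)-(y-z)\big(q(y)-q(z)\big)\ge\tfrac23\,(y-z)^4 .
\]
\end{lem}

\begin{proof}
The three functions are absolutely continuous on $[0,1]$. From $\log c-h(c)=(1-c)\,h'(c)$ we get $q'=(1-2c)\,h'=f'h'$. Let $I$ be the interval between $y$ and $z$. After symmetrization in $(\xi,\zeta)$, the left-hand side equals
\[
\iint_{I^2}h'(\xi)\big(f'(\zeta)-f'(\xi)\big)\diff\xi\diff\zeta=\iint_{I^2}\big(h'(\xi)-h'(\zeta)\big)(\xi-\zeta)\diff\xi\diff\zeta .
\]
Now use $h''=1/f\ge4$ and $\iint_{I^2}(\xi-\zeta)^2\diff\xi\diff\zeta=|I|^4/6$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strong}]
On $\{s=0\}$ we have $0\le u_\eps\le s_\eps\to0=u$ a.e. By Egorov's theorem, $\{s>0,\ w\ne0\}$ is, up to a null set, a countable union of bounded measurable sets $A$ such that $\inf_As>0$ and $s_\eps\to s$ uniformly on $A$. By a diagonal argument it suffices to show that $u_\eps\to u$ in $L^2(A)$ for each such $A$.

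\smallskip
\underline{Step 1. Proof of \eqref{eq:normal}.} Let $\simeq$ mean that the difference tends to $0$ in $L^2(A)$. The formulas for $u_\eps$ and $E_\eps$ follow from $u_\eps=s_\eps c_\eps$ and $E_\eps=s_\eps(\log s_\eps+h(c_\eps))$. In \eqref{eq:fluxes} we may drop the viscous terms by \ref{E3} and replace $a_\eps,b_\eps$ by $b+w,b$ by \ref{C3}. We may also replace $s_\eps$ and $\log s_\eps$ by their uniform limits. This gives
\begin{align*}
r_\eps&\simeq J_\eps-sb-sw\,c_\eps,\\
F_\eps&\simeq c_\eps\,(r_\eps+sb)+sw\,c_\eps,\\
Q_\eps&\simeq\big(h(c_\eps)+1+\log s\big)(r_\eps+sb)-sb+sw\,(c_\eps\log s+c_\eps\log c_\eps).
\end{align*}
Substituting the first line into the other two, we obtain \eqref{eq:normal}.

\smallskip
\underline{Step 2. Cancellation of the total flux.} Insert \eqref{eq:normal} into \eqref{eq:cov} and divide by $s$. Almost everywhere on $A$, the first two identities become
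\[
\ov{cJ}=\ov c\,\ov J,\qquad\ov{h(c)J}=\ov{h(c)}\,\ov J,
\]
and the third becomes
\[
[h(c),cJ]+sw\,[h(c),f(c)]=[c,h(c)J]+(1+\log s)\,[c,J]+sw\,[c,q(c)].
\]
By the first two, $[c,J]=0$ and
\[
[h(c),cJ]=\ov{c\,h(c)J}-\ov c\;\ov{h(c)}\;\ov J=[c,h(c)J].
\]
Since $sw\ne0$, we are left with
\begin{equation}\label{eq:tartar}
[h(c),f(c)]=[c,q(c)]\qquad\text{a.e.\ on }A.
\end{equation}

\underline{Step 3. Conclusion.} Apply Lemma~\ref{lem:quartic} with $y=c_\eps$ and $z=\ov c$, integrate over $A$ and let $\eps\to0$:
\begin{multline*}
\frac23\limsup_{\eps\to0}\int_A(c_\eps-\ov c)^4\le\int_A\Big([h(c),f(c)]-[c,q(c)]\Big)\\
+\int_A\Big(\ov{h(c)}-h(\ov c)\Big)\Big(\ov{f(c)}-f(\ov c)\Big).
\end{multline*}
The first integral on the right vanishes by \eqref{eq:tartar}. The second is nonpositive, because $\ov{h(c)}\ge h(\ov c)$ by convexity and $\ov{f(c)}\le f(\ov c)$ by concavity. Hence $c_\eps\to\ov c$ in $L^4(A)$. So $u_\eps=s_\eps c_\eps$ converges in $L^2(A)$, and its limit is $u$ by \ref{C2}.
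\end{proof}

\subsection{The energy identity}

Let $\mathcal B(\rho)=\frac1{\alpha(\alpha+1)}\int_\R|\rho|^{\alpha+1}\diff x$.

\begin{lem}\label{lem:energy}
Let $j\in L^2(\Omega_T)$ and $\rho(t)=s^0+\px\int_0^tj\diff\tau$. Suppose that $0\le\rho(t)\in L^{\alpha+1}(\R)$ for all $t\in[0,T]$ and that $\px P(\rho)\in L^2(\Omega_T)$. Then
\[
\int_{\Omega_T}j\,\px P(\rho)=\mathcal B(s^0)-\mathcal B(\rho(T)).
\]
\end{lem}

\begin{proof}
We recall the chain rule for convex functionals \cite[Lemme~3.3]{Bre}. Let $\Phi$ be proper, convex and lower semicontinuous on a Hilbert space $H$. If $m\in H^1(0,T;H)$, $\xi\in L^2(0,T;H)$ and $\xi(t)\in\partial\Phi(m(t))$ for a.e.\ $t$, then $\Phi(m)$ is absolutely continuous on $[0,T]$ with derivative $(\xi,\pt m)_H$.

Take $H=L^2(\R)$ and $m(t)=\int_0^tj\diff\tau$. Let $\Phi(z)=\mathcal B(s^0+z')$ if $z'\in L^{\alpha+1}(\R)$, and $\Phi(z)=+\infty$ otherwise. This functional is proper and convex, and it is lower semicontinuous because $L^{\alpha+1}(\R)$ is reflexive. For a.e.\ $t$ and all $z\in H$ with $z'\in L^{\alpha+1}(\R)$,
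\[
\Phi(m(t)+z)-\Phi(m(t))\ge\int_\R P(\rho(t))\,z'\diff x=-\int_\R\px P(\rho(t))\,z\diff x .
\]
No boundary term appears, since $P(\rho(t))\,z$ lies in $L^2(\R)$ and has an integrable derivative. So the chain rule applies with $\xi=-\px P(\rho)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take the solutions of Proposition~\ref{prop:est}. The first two convergences and the bounds on the limit are contained in Proposition~\ref{prop:conv}. By Proposition~\ref{prop:strong} and \ref{C4}, both $u_\eps$ and $v_\eps=s_\eps-u_\eps$ converge a.e.\ on $\mathcal S$. By \ref{E1} they also converge in $L^\gamma(\mathcal S)$ for $1\le\gamma<\infty$.

Outside $\mathcal S$ we have $w_\eps\to w=0$. Hence $u_\eps w_\eps\to uw$ a.e.\ in all of $\Omega_T$, and \ref{E1}, \ref{E3}, \ref{C3}, \ref{C4} give
\[
g_\eps:=J_\eps-r_\eps=s_\eps b_\eps+u_\eps w_\eps+\eps\,\px s_\eps\longrightarrow g:=sb+uw\qquad\text{in }L^2(\Omega_T).
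\]
In particular $\ov J=r+g$ and $s(t)=s^0+\px\int_0^t(r+g)\diff\tau$. Apply Lemma~\ref{lem:energy} to $(s_\eps,r_\eps+g_\eps)$ and to $(s,r+g)$. Since $r_\eps\weak r$ in $L^2(\Omega_T)$ and $s_\eps(T)\weak s(T)$ in $L^{\alpha+1}(\R)$,
\begin{align*}
\limsup_{\eps\to0}\int_{\Omega_T}r_\eps^2
&=\limsup_{\eps\to0}\Big(\mathcal B(s^0)-\mathcal B(s_\eps(T))-\int_{\Omega_T}g_\eps r_\eps\Big)\\
&\le\mathcal B(s^0)-\mathcal B(s(T))-\int_{\Omega_T}g\,r=\int_{\Omega_T}r^2 .
\end{align*}
Thus $r_\eps\to r$ in $L^2(\Omega_T)$, which is the asserted convergence of $\px s_\eps^\alpha$.

It follows that $c_\eps r_\eps\weak\ov c\,r$. We have $s\,\ov c=u$ by \ref{C4}, and $r=0$ a.e.\ on $\{s=0\}$ by \ref{C5}. Therefore $\ov c\,r=\frac us\,r$ and $(1-\ov c)\,r=\frac vs\,r$, so the fluxes of the two species satisfy
\[
F_\eps\weak\frac us\,r+ua,\qquad J_\eps-F_\eps\weak\frac vs\,r+vb\qquad\text{in }L^2(\Omega_T).
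\]
Letting $\eps\to0$ in the weak form of \eqref{eq:viscous}, we obtain the identities of Definition~\ref{def}.\qed

\appendix
\section{Proof of Lemma \ref{lem:smooth}}\label{app}

Here $\eps$ and $\delta$ are fixed, and constants may depend on them. Extend $p_\delta$ smoothly from $[0,\infty)$ to $\R$ so that $sp_\delta'(s)\ge-\eps/2$, and put $\phi(s)=\eps s+P_\delta(s)$. In the unknown $z=(s,u)$, with $v=s-u$, the problem is triangular:
\begin{equation}\label{eq:triangular}
\begin{split}
\pt s-\px\big(\phi'(s)\,\px s\big)&=\px(ua+vb),\\
\pt u-\px\big(u\,p_\delta'(s)\,\px s\big)-\eps\,\px^2u&=\px(ua).
\end{split}
\end{equation}
We write it as $\pt z+\mathcal A(z)z=\mathcal N(z)$, and abbreviate $H^k=H^k(\R)$, $L^2=L^2(\R)$, also for pairs of functions.

\smallskip
\underline{Step 1. Local solution.} We use the following case of \cite[Theorem~5.1.1 and Corollary~5.1.2]{PS}. Let $(\mathcal A,\mathcal N):H^1\to\mathcal L(H^2,L^2)\times L^2$ be locally Lipschitz, and let every $\mathcal A(z)$ have maximal $L^2$-regularity on bounded time intervals. Then each datum in $H^1$ gives a maximal solution on some $[0,T^*)$, which for all $\tau<T^*$ belongs to
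\[
X_\tau=H^1(0,\tau;L^2)\cap L^2(0,\tau;H^2)\subset C([0,\tau];H^1).
\]
If $T^*<\infty$, then $z(t)$ has no limit in $H^1$ as $t\uparrow T^*$.

The Lipschitz condition holds for \eqref{eq:triangular} because $H^1$ is an algebra and the regularized fields and kernels lie in $C_c^\infty(\R)$. Maximal regularity holds because $\mathcal A(z)$ is triangular and its diagonal entries are nonnegative self-adjoint operators with domain $H^2$.

\smallskip
\underline{Step 2. Regularity and positivity.} Functions in $X_\tau$ are bounded and H\"older continuous. The Schauder estimates for scalar equations in divergence form \cite{Lie}, applied to the first and then to the second equation of \eqref{eq:triangular}, show that the same is true of $\px s$ and $\px u$. Differentiating and repeating, we find that $z$ is smooth with bounded derivatives on $[0,\tau]\times\R$. Each of $u,v$ now solves a linear equation
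\begin{equation}\label{eq:linear}
\pt\rho=\eps\,\px^2\rho+\px(\rho\,\xi),\qquad\xi=\px p_\delta(s)+a\quad\text{or}\quad\xi=\px p_\delta(s)+b,
\end{equation}
where $\xi$ and all its derivatives are bounded. By the strong maximum principle and the Gaussian bounds on the fundamental solution \cite{Fri}, $u$ and $v$ are positive and are Schwartz functions of $x$, uniformly on $[0,\tau]$.

\smallskip
\underline{Step 3. Continuation.} Suppose that $T^*\le T$. Steps 1--3 of the proof of Proposition~\ref{prop:est} apply on $[0,\tau]$, uniformly in $\tau<T^*$. Hence $u,v$ are bounded and lie in $L^2(0,T^*;H^1)$. So $\px(ua+vb)\in L^2(\Omega_{T^*})$ and $\eps\le\phi'(s)\le C$. Multiplying the equation for $s$ by $\pt\phi(s)$ gives
\[
\pt s,\ \px^2\phi(s)\in L^2(\Omega_{T^*}),\qquad\px\phi(s)\in L^\infty(0,T^*;L^2).
\]
Since $H^1\subset L^\infty$, it follows that $|\px s|^2\in L^2(\Omega_{T^*})$. Thus $s\in X_{T^*}$, and $\xi\in L^2(0,T^*;H^1)$ in \eqref{eq:linear}. Multiply \eqref{eq:linear} by $\rho-\px^2\rho$ and use $\|\px(\rho\xi)\|_{L^2}\le C\|\xi\|_{H^1}\|\rho\|_{H^1}$. Gr\"onwall's inequality then yields $u\in X_{T^*}$. So $z(t)$ has a limit in $H^1$ as $t\uparrow T^*$, contrary to Step 1. Therefore $T^*>T$.\qed

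\end{document}
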